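\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\led}{led}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\val}{val}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Linear Extension Diameter for Posets of\\ Bounded Width, Height and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The linear extension diameter of a finite poset is the largest number of pairs of elements on whose order two of its linear extensions disagree. Brightwell and Massow proved that the associated decision problem is NP-complete. They gave a polynomial time algorithm for width~3, and expected that there is one for every fixed width.

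We show that the problem is NP-complete for posets of width~4, and also for posets of height~2, in both cases even if the dimension is~3. Unless $\mathrm{P}=\mathrm{NP}$, none of these numbers can be lowered. This determines the complexity of the problem under every combination of bounds on width, height and dimension. On the positive side, we give a polynomial time approximation scheme for every fixed width.
\end{abstract}

\section{Introduction}

Take a finite poset~$\P$ and two of its linear extensions (LEs for short), $L_1$ and~$L_2$. A pair of elements is \emph{reversed} if $L_1$ and $L_2$ disagree on its order, and the \emph{distance} $\dist(L_1,L_2)$ counts the reversed pairs. The largest distance that occurs is the \emph{linear extension diameter} $\led(\P)$, and two LEs attaining it form a \emph{diametral pair}. We want to know how simple $\P$ has to be for $\led(\P)$ to be efficiently computable.

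We measure simplicity by the three classical parameters. The \emph{width} and the \emph{height} of $\P$ are the largest sizes of an antichain and of a chain. A \emph{realiser} is a family of LEs with intersection $\P$, and the \emph{dimension} is the smallest size of a realiser. Clearly $\led(\P)$ is at most the number $\inc(\P)$ of unordered incomparable pairs, with equality exactly if the dimension is at most~2.

The linear extension diameter was introduced by Felsner and Reuter~\cite{FR}. Brightwell and Massow~\cite{BM} proved that deciding whether $\led(\P)\ge k$ is NP-complete, using posets of unbounded width, height and dimension. They also showed that $\led(\P)$ can be computed in polynomial time for width at most~3. They left the case of arbitrary fixed width open, expecting it to be polynomial too. Efficient algorithms have since been found for downset lattices of 2-dimensional posets~\cite{FM}, for posets whose incomparability graph has bounded pathwidth~\cite{AFLOW}, and for posets whose modular decomposition tree has bounded degree~\cite{OT}. In graph drawing, the problem appears as the minimisation of falsely implied paths in a weak dominance drawing~\cite{KT}. We know of no earlier hardness result under a bound on any of the three parameters.

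Our main result is that the problem is NP-complete already for posets of width~4 and dimension~3. So, unless $\mathrm{P}=\mathrm{NP}$, the question of Brightwell and Massow has a negative answer for every width that their algorithm does not cover. A second version of the construction gives NP-completeness for posets of height~2 and dimension~3. All combinations of bounds not covered by these two results are easy, and we obtain a complete classification (Theorem~\ref{classification}).

What changes between three chains and four? Four chains can be grouped into two halves $X$ and $Y$ of width~2. We force one LE to run through $X$ as early as it can, and the other to run through $Y$ as early as it can. A small piece of $X$ then meets one piece of $Y$ in the first LE and a distant piece of $Y$ in the second. Each piece contains an incomparable pair which has to be reversed, so it carries one bit from one meeting to the other. These connections are rich enough to encode a planar graph. A few interleaved increasing sequences have been used to similar effect by Jel\'inek and Kyn\v{c}l~\cite{JK} for permutation pattern matching.

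A bound on the width does help if we accept a small error. Brightwell and Keller~\cite{BK} observed that some two members of a realiser of size $d$ have distance at least $2\inc(\P)/d$, which gives an approximation ratio of $2/w$ for posets of width $w\ge2$. In Section~\ref{approx} we achieve the ratio $1-\eps$ in polynomial time, for all fixed $w$ and $\eps>0$.

\section{Complexity for Restricted Posets}

We study the decision problem of~\cite{BM}:

\vspace{.3cm}
\noindent LINEAR EXTENSION DIAMETER\\
Input: A finite poset $\P$ and an integer $k$\\
Question: Is $\led(\P)\ge k$?
\vspace{.3cm}

\begin{theorem}\label{classification}
Let $w,h,d\in\{1,2,\ldots\}\cup\{\infty\}$. Restricted to posets of width at most $w$, height at most $h$ and dimension at most $d$, LINEAR EXTENSION DIAMETER is NP-complete if
\[
d\ge3,\ w\ge4,\ h=\infty\qquad\text{or}\qquad d\ge3,\ h\ge2,\ w=\infty .
\]
In all other cases it can be solved in polynomial time.
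\end{theorem}

Let us deal with the other cases first. If $d\le2$ or $h=1$, then $\led(\P)=\inc(\P)$. If $w\le3$, the algorithm of Brightwell and Massow~\cite{BM} applies. If $w$ and $h$ are both finite, then $\P$ has at most $wh$ elements. The problem is always in NP, with a pair of LEs as certificate. So it remains to prove the two hardness statements, Theorems~\ref{width4} and~\ref{height2}. The next two subsections contain what their proofs have in common.

\subsection{Weighted Posets}

Give each element $x$ of $\P$ a positive integer weight $\omega(x)$, and each pair $\{x,y\}$ the weight $\omega(x)\omega(y)$. An incomparable pair is \emph{missed} by $L_1,L_2$ if it is not reversed. The \emph{loss} of $L_1,L_2$ is the total weight of the missed pairs, and $\loss(\P,\omega)$ is the minimum loss of two LEs. As in \cite{FR} and \cite{BM}, weights can be simulated by modules. From \cite{BM} we also take the idea of analysing heavy pairs before light ones.

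\begin{lemma}\label{blowup}
Let $\P^*$ arise from $\P$ by substituting a chain of $\omega(x)$ elements for every $x$, or by substituting an antichain of $\omega(x)$ elements for every $x$. Then
\[
\led(\P^*)=\inc(\P^*)-\loss(\P,\omega).
\]
Chains preserve the width and antichains preserve the height. In both cases, a realiser of $\P$ of size 3 yields one of $\P^*$.
\end{lemma}

\begin{proof}
Given two LEs of $\P$, replace each $x$ by its copies, using opposite orders in the two LEs if the copies form an antichain. The number of pairs missed in $\P^*$ then equals the loss. The same substitution lifts a realiser.

Conversely, take two LEs of $\P^*$ and choose one copy of each $x$, independently and uniformly at random. Restriction to these copies gives two LEs of~$\P$. A missed pair of copies of distinct elements $x,y$ survives with probability $1/(\omega(x)\omega(y))$, and then contributes $\omega(x)\omega(y)$ to the loss. So the number of pairs missed in $\P^*$ is at least the expected loss, which is at least $\loss(\P,\omega)$. The statements on width and height are clear.
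\end{proof}

We write $<$ for the order of $\P$, and $\prec_1$, $\prec_2$ for the orders of $L_1$, $L_2$. The next lemma is the usual forcing rule for transitive orientations, see~\cite{Gallai}.

\begin{lemma}\label{forcing}
If $y<y'$ and both $\{x,y\}$ and $\{x,y'\}$ are reversed, then $x\prec_1y$ holds exactly if $x\prec_1y'$.
\end{lemma}

\begin{proof}
Otherwise $y\prec_1x\prec_1y'$, and so $y'\prec_2x\prec_2y$, contradicting $y<y'$.
\end{proof}

\subsection{Spiral Graphs}

We will reduce from the independent set problem in the following class of graphs. We write $\alpha(H)$ for the independence number of $H$, ignoring directions.

\begin{definition}
A \emph{spiral graph} is a directed graph on $[N]=\{1,\ldots,N\}$ whose arcs are divided into \emph{short} and \emph{long} ones, such that:
\begin{itemize}
\item[(S1)] The short arcs have the form $(z+1,z)$, and no two share a vertex.
\item[(S2)] The long arcs can be listed as $(u_1,v_1),(u_2,v_2),\ldots$ with $u_1<u_2<\cdots$, with $v_1<v_2<\cdots$, and with $v_i\ge u_i+3$ for all $i$.
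\item[(S3)] For every short arc $(z+1,z)$, some long arc ends at $z$ and some long arc starts at $z+1$.
\end{itemize}
\end{definition}

The long arcs form a queue in the sense of Heath and Rosenberg~\cite{HR}, and the level-by-level numbering in the next proof is the standard queue layout of a grid.

\begin{lemma}\label{spiral}
Given a spiral graph $H$ and an integer $k$, it is NP-hard to decide whether $\alpha(H)\ge k$.
\end{lemma}

\begin{proof}
The independent set problem is NP-hard for planar graphs $G$ of maximum degree at most~3~\cite{GJ}. For such a graph one can find, in polynomial time, a subdivision which is a subgraph of a square grid of polynomial size~\cite{Valiant,TT}. Stretch this drawing by the factor~5, keeping all integer points on it as vertices. On the path representing each edge of $G$, \emph{mark} one inner vertex at which the path goes straight on.

The \emph{level} of a point $(i,j)$ is $i+j$. Order the points by level, and within a level by~$i$. Every grid edge joins consecutive levels, and we direct it towards the higher one. Call a vertex a \emph{fork} if it has two outgoing or two incoming arcs. It cannot have both. To a fork $(i,j)$ of degree~2 we attach a pendant path: through $(i-1,j)$ and $(i-2,j)$ if its arcs are outgoing, and through $(i+1,j)$ and $(i+2,j)$ if they are incoming. Because of the stretching, the new vertices are distinct and were unused. Now every fork has degree~3.

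List the arcs by their tails, breaking ties by their heads. The heads are then weakly increasing too, since an arc raises the level by 1 and the first coordinate by 0 or~1.

Next we split each fork into two consecutive vertices $x',x''$, joined by a short arc $(x'',x')$. Of its two arcs of the same kind, the earlier goes to $x'$ and the later to $x''$. The third arc goes to $x'$ if it is incoming, and to $x''$ if it is outgoing. In the underlying graph this subdivides one edge, which is not on a pendant path. If an edge of $G$ now carries an odd number of subdivision vertices, we split its marked vertex as well, giving the incoming arc to $x'$ and the outgoing arc to $x''$. Finally we insert two isolated vertices between any two consecutive levels, number all vertices in order, and declare the grid arcs long. Call the result $H$.

Conditions (S1) and (S3) hold by construction. The splitting makes tails and heads strictly increasing, and the isolated vertices ensure $v_i\ge u_i+3$, so (S2) holds. The graph $H$ arises from $G$ by repeatedly subdividing an edge twice, attaching a pendant path with two edges, or adding an isolated vertex. Each of these operations raises $\alpha$ by exactly~1 (for the first, see~\cite{Poljak}). Hence we know $\alpha(H)-\alpha(G)$.
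\end{proof}

For the rest of this section, fix a spiral graph $H$ on $[N]$. It has at most $2N$ arcs. An arc $(u,v)$ \emph{leaves} a set $S\subseteq[N]$ if $u\in S$ and $v\notin S$. Let $S_0$ be the set of tails of short arcs, and let $S_1=[N]\setminus S_0$. Every short arc leaves $S_0$, and none leaves~$S_1$.

Each reduction will assign a positive integer \emph{gain} $g_e$ to every arc $e$. Let $g(z)$ be the total gain of the arcs with tail $z$, and put
\[
f(S)=\sum_{e\text{ leaves }S}g_e-\sum_{z\in S}\bigl(g(z)-1\bigr)=|S|-\sum_{e\text{ inside }S}g_e .
\]
If $S$ is independent, then $f(S)=|S|$. For any $S$, deleting one end of each arc inside $S$ leaves an independent set of size at least $f(S)$. Therefore
\begin{equation}\label{maxf}
\max_{S\subseteq[N]}f(S)=\alpha(H).
\end{equation}

Both posets will consist of blocks $X_0,\ldots,X_{N+1}$ and $Y_0,\ldots,Y_{N+1}$, which we arrange in a sequence $\Sigma$. For $0\le i\le N+1$, let $\varphi(i)$ be the maximum of $\min\{i+2,N+1\}$ and the heads of all long arcs with tail at most~$i$. This function is weakly increasing. In $\Sigma$, the $X_i$ appear in increasing order, so do the $Y_j$, and $Y_j$ precedes $X_i$ exactly if $j\le\varphi(i)$. In particular, $Y_j$ precedes $X_i$ whenever $j\le i+2$. For a long arc $(u,v)$, condition (S2) gives
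\begin{equation}\label{phi}
\varphi(u-1)<v=\varphi(u),
\end{equation}
so $X_u$ directly follows $Y_v$ in $\Sigma$.

In both posets, $X_z$ contains one \emph{heavy} element $a_z$ and $Y_z$ contains one heavy element $c_z$. All other elements are \emph{light}. We set $W=100N$. The four blocks with index $0$ or $N+1$ have no light elements, and their heavy elements have weight $W$. We write linear orders as words, from bottom to top, omitting letters which do not exist.

\subsection{Posets of Width 4}

\begin{theorem}\label{width4}
LINEAR EXTENSION DIAMETER is NP-complete for posets of width at most 4 and dimension at most 3, even if a realiser of size 3 is given with the input.
\end{theorem}

\begin{proof}
We construct a weighted poset and a number $K$ with $\loss(\P,\omega)=K-\alpha(H)$.

\step{The poset.}
For each $z\in[N]$ there are light elements $b_z\in X_z$ and $d_z\in Y_z$. For each short arc $(z+1,z)$ there are two more, $d'_z\in Y_z$ and $b'_{z+1}\in X_{z+1}$. Put
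\[
B_z=b'_zb_z,\qquad D_z=d_zd'_z,\qquad \Lambda_z=b'_zd_zb_zd'_z .
\]
For $S\subseteq[N]$ we define a linear order $R(S)$. Concatenate, for $z=0,\ldots,N+1$, the words
\[
\Lambda_zc_za_z\quad\text{if }z\in S,\qquad\qquad c_za_z\Lambda_z\quad\text{if }z\notin S.
\]
If a short arc $(z+1,z)$ leaves $S$, then $d'_z$ is directly followed by $b'_{z+1}$, and we transpose these two elements. Let $\Q$ be the intersection of all $R(S)$. Its incomparable pairs are
\begin{itemize}
\item[(i)] the pairs of an element of $\Lambda_z$ with $a_z$ or $c_z$, and
\item[(ii)] the pairs $\{d'_z,b'_{z+1}\}$ for short arcs $(z+1,z)$.
\end{itemize}
The orders $R(S_0)$ and $R(S_1)$ disagree on all of these, so $\Q=R(S_0)\cap R(S_1)$.

Obtain $\Sigma'$ from $\Sigma$ by transposing $Y_v$ and $X_u$ for every long arc $(u,v)$. As $v\ge u+3$, it is still true that $Y_j$ precedes $X_i$ whenever $j\le i+2$. In $\Sigma'$, write every $X_z$ as $a_zB_z$ and every $Y_z$ as $D_zc_z$. For each long arc $(u,v)$, the element $b_u$ is now directly followed by $d_v$, and we transpose the two. Call the resulting linear order $M$, and let
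\[
\P=\Q\cap M=R(S_0)\cap R(S_1)\cap M .
\]
Thus $\P$ comes with a realiser of size~3. The following relations hold in both $\Q$ and~$M$, and hence in $\P$:
\begin{align}
&X_i<X_j,\quad Y_i<Y_j&&\text{for }i<j,\label{r1}\\
&c_z<a_z,\quad d_z<b_z,\quad b'_z<b_z,\quad d_z<d'_z&&\text{for all }z,\label{r2}\\
&a_u<d_v,\quad b_u<c_v&&\text{for long arcs }(u,v),\label{r3}\\
&c_z<b'_{z+1},\quad d'_z<a_{z+1}&&\text{for short arcs }(z+1,z).\label{r4}
\end{align}
So $\P$ is covered by the four chains $a_0\ldots a_{N+1}$, $B_1\ldots B_N$, $c_0\ldots c_{N+1}$ and $D_1\ldots D_N$. For a long arc $(u,v)$, the pair $\{b_u,d_v\}$ is incomparable, since $\Q$ and $M$ order it oppositely.

\step{The weights.}
Light elements get weight~1 and arcs get gain~1, so $0\le g(z)\le2$. For $z\in[N]$, let $p_z$ and $q_z$ be the lengths of $B_z$ and $D_z$. By (S1), at least one of them is~1. Put
\begin{align*}
\omega(a_z)&=p_zW+g(z)-1,&\omega(c_z)&=W&&\text{if }q_z=1,\\
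\omega(a_z)&=W,&\omega(c_z)&=2W-g(z)+1&&\text{if }q_z=2.
\end{align*}
In both cases,
\begin{equation}\label{w1}
\begin{gathered}
q_z\omega(a_z)-p_z\omega(c_z)=g(z)-1,\\
\omega(a_z)\ge p_z(W-1),\qquad\omega(c_z)\ge q_z(W-1).
\end{gathered}
\end{equation}
Let $K$ be the number of arcs plus $\sum_{z\in[N]}p_z\omega(c_z)$. With $m=\sum_{z\in[N]}p_zq_z\le2N$, we have $K\le mW+4N$.

\step{From sets to LEs.}
Given $S\subseteq[N]$, define $R'(S)$ as follows. In $\Sigma'$, write $X_z$ and $Y_z$ as
\[
a_zB_z\text{ and }c_zD_z\quad\text{if }z\in S,\qquad\qquad B_za_z\text{ and }D_zc_z\quad\text{if }z\notin S.
\]
Then transpose the adjacent elements $b_u,d_v$ for each long arc $(u,v)$ leaving~$S$. This order can differ from $M$ only on pairs of type (i), and on the pairs $\{b_u,d_v\}$ of long arcs not leaving $S$. So $R(S)$ and $R'(S)$ are both LEs of $\P$.

Which pairs do they miss? An incomparable pair of $\P$ is of type (i), is of type (ii), or is ordered oppositely by $\Q$ and $M$. A pair of the last kind is missed exactly if it is the pair $\{b_u,d_v\}$ of a long arc not leaving $S$. Since $Y_z$ precedes $X_{z+1}$ in $R'(S)$, a pair of type (ii) is missed exactly if its short arc does not leave $S$. Of type (i), the pairs inside $X_z$ or inside $Y_z$ are reversed. Since $Y_z$ precedes $X_z$ in $R'(S)$, the pairs of $a_z$ with $D_z$ are missed exactly if $z\in S$, and the pairs of $c_z$ with $B_z$ exactly if $z\notin S$. By \eqref{w1}, the loss is
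\begin{equation}\label{loss1}
\sum_{z\in S}q_z\omega(a_z)+\sum_{z\in[N]\setminus S}p_z\omega(c_z)+\#\{\text{arcs not leaving }S\}=K-f(S).
\end{equation}

\step{From LEs to sets.}
Now let $L_1,L_2$ have minimum loss. By \eqref{loss1} with $S=\emptyset$, their loss is at most $K$. In three steps we find a set $S$ such that it is at least $K-f(S)$.

First we consider the heavy elements. As $(W-1)^2>K$, no pair of them is missed. Consecutive elements of the sequence
\[
c_1,a_0,c_2,a_1,c_3,\ldots,c_{N+1},a_N
\]
are incomparable, and elements two places apart are comparable. By Lemma~\ref{forcing}, after exchanging $L_1$ and $L_2$ if necessary, each consecutive pair has its $a$-element first in $L_1$ and its $c$-element first in $L_2$. With \eqref{r1} we get, for $z\in[N]$,
\begin{equation}\label{skeleton}
a_z\prec_1c_{z+1}\qquad\text{and}\qquad Y_z<c_{z+1}\prec_2a_{z-1}<X_z .
\end{equation}

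In the second step we fix $z\in[N]$ and look at its pairs of type (i), dropping the index $z$. By \eqref{skeleton}, an element of $B$ forms a missed pair with $c$ exactly if it follows $c$ in $L_1$. An element of $D$ forms a missed pair with $a$ exactly if it precedes $a$ in $L_1$. Let
\[
\nu=p\cdot\#\{x\in\Lambda:\{x,a\}\text{ missed}\}+q\cdot\#\{x\in\Lambda:\{x,c\}\text{ missed}\}.
\]
By \eqref{w1}, these missed pairs have total weight at least $\nu(W-1)$. Suppose that $\nu\le pq$. Since $\min\{p,q\}=1$, we have $p+q>pq$, so one of the two counts is zero. We use \eqref{r2} in both cases.
\begin{itemize}
\item[(A)] No pair of $\Lambda$ with $c$ is missed. Then $d<b\prec_1c$. Hence $c\prec_2d$, so $c\prec_2D$, and therefore $D\prec_1c<a$. The $q$ pairs of $D$ with $a$ are thus missed. It follows that $\nu=pq$ and that the pairs of $B$ with $a$ are reversed. We obtain
\[
\Lambda\prec_1c,\qquad a\prec_2B,\qquad c\prec_2D.
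\]
\item[(B)] No pair of $\Lambda$ with $a$ is missed. Then $a\prec_1d<b$. Hence $b\prec_2a$, so $B\prec_2a$, and therefore $c<a\prec_1B$. The $p$ pairs of $B$ with $c$ are thus missed. It follows that $\nu=pq$ and that the pairs of $D$ with $c$ are reversed. We obtain
\[
a\prec_1\Lambda,\qquad B\prec_2a,\qquad D\prec_2c.
\]
\end{itemize}
In particular, $\nu_z\ge p_zq_z$ for every $z$. One strict inequality would make the loss at least $(m+1)(W-1)>mW+4N\ge K$. So every $z$ is in case (A) or in case (B). Let $S$ be the set of those in case (A). The missed pairs of type (i) then account for the two sums in \eqref{loss1}.

In the third step we find a missed pair of light elements for each arc not leaving $S$. For a long arc $(u,v)$, we have $b_u<a_{u+1}\prec_1c_{u+2}<d_v$. If $\{b_u,d_v\}$ is reversed, then \eqref{r3} gives
\[
a_u<d_v\prec_2b_u<c_v,
\]
so $u\in S$ and $v\notin S$. For a short arc $(z+1,z)$, we have $d'_z\prec_2a_z<b'_{z+1}$ by \eqref{skeleton}. If $\{d'_z,b'_{z+1}\}$ is reversed, then \eqref{r4} gives
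\[
c_z<b'_{z+1}\prec_1d'_z<a_{z+1},
\]
so $z\notin S$ and $z+1\in S$. Hence the pair belonging to an arc is missed unless the arc leaves $S$, and the loss is at least $K-f(S)$.

\medskip
By \eqref{maxf}, we have shown that $\loss(\P,\omega)=K-\alpha(H)$. Substituting chains as in Lemma~\ref{blowup}, we obtain in polynomial time a poset $\P^*$ of width at most~4 with $O(N^2)$ elements, together with a realiser of size~3, such that
\[
\led(\P^*)=\inc(\P^*)-K+\alpha(H).
\]
The theorem follows from Lemma~\ref{spiral}.
\end{proof}

\subsection{Posets of Height 2}

We now let the blocks $X_z$ hold the minimal elements and the blocks $Y_z$ the maximal ones. The plan is the same, with the second LE read backwards. There are no relations inside a block any more, so the short arcs need a different gadget. This is where we use (S3).

\begin{theorem}\label{height2}
LINEAR EXTENSION DIAMETER is NP-complete for posets of height 2 and dimension at most 3, even if a realiser of size 3 is given with the input.
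\end{theorem}

\begin{proof}
Let $X_z=\{a_z,b_z\}$ and $Y_z=\{c_z,d_z\}$ for $z\in[N]$. Call the following pairs \emph{special}:
\begin{itemize}
\item $\{a_z,d_z\}$ and $\{b_z,c_z\}$ for $z\in[N]$,
\item $\{b_u,d_v\}$ for long arcs $(u,v)$,
\item $\{b_z,d_{z+1}\}$ for short arcs $(z+1,z)$.
\end{itemize}
For $x\in X_i$ and $y\in Y_j$, put $x<y$ if $i\le j\le\varphi(i)$ and $\{x,y\}$ is not special. These are all the relations of $\P$, so it has height~2.

\step{The weights.}
For each short arc $(z+1,z)$, the elements $b_z$ and $d_{z+1}$ get weight~3. All other light elements get weight~1. Write $p_z=\omega(b_z)$ and $q_z=\omega(d_z)$. Again at least one of them is~1. A long arc $(u,v)$ gets gain $p_uq_v$ and a short arc gets gain~2, so $0\le g(z)\le11$. Put
\begin{align*}
\omega(a_z)&=W,&\omega(c_z)&=q_zW+g(z)-1&&\text{if }p_z=1,\\
\omega(a_z)&=3W-g(z)+1,&\omega(c_z)&=W&&\text{if }p_z=3.
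\end{align*}
The pairs $\{b_z,c_z\}$ and $\{a_z,d_z\}$ both have weight within 10 of $p_zq_zW$, and the first weight minus the second is $g(z)-1$. Let
\[
K=\sum_{z\in[N]}q_z\omega(a_z)+\sum_{e\text{ long}}g_e+9\cdot\#\{\text{short arcs}\}.
\]
With $m=\sum_{z\in[N]}p_zq_z\le3N$, we have $K\le mW+28N$.

\step{From sets to LEs.}
For $S\subseteq[N]$, concatenate, for $z=0,\ldots,N+1$, the words
\[
b_zd_za_zc_z\quad\text{if }z\in S,\qquad\qquad a_zc_zb_zd_z\quad\text{if }z\notin S.
\]
For each short arc $(z+1,z)$ leaving $S$, exchange the adjacent subwords $b_zd_z$ and $b_{z+1}d_{z+1}$. Call the result $R(S)$. Next, in $\Sigma$, write $X_z$ and $Y_z$ as
\[
b_za_z\text{ and }d_zc_z\quad\text{if }z\in S,\qquad\qquad a_zb_z\text{ and }c_zd_z\quad\text{if }z\notin S.
\]
For each long arc $(u,v)$ leaving $S$, transpose the adjacent elements $d_v,b_u$. Call the result $U(S)$. If $x<y$, then $x$ precedes $y$ in $R(S)$ and follows it in $U(S)$. So $R(S)$ and the reverse of $U(S)$ are LEs of $\P$. They miss an incomparable pair exactly if $R(S)$ and $U(S)$ disagree on it.

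Before the exchanges and transpositions, the two words agree on all incomparable pairs which are not special. Indeed, they induce the same order on $\bigcup X_i$ and the same order on $\bigcup Y_j$, and both put $Y_j$ before $X_i$ if $j<i$, and after $X_i$ if $j>\varphi(i)$. The missed pairs are therefore the following.
\begin{itemize}
\item For $z\in[N]$: the pair $\{b_z,c_z\}$ if $z\in S$, and $\{a_z,d_z\}$ otherwise.
\item For a long arc $e=(u,v)$ not leaving $S$: the pair $\{b_u,d_v\}$, of weight $g_e$.
\item For a short arc $(z+1,z)$ not leaving $S$: the pair $\{b_z,d_{z+1}\}$, of weight~9.
\item For a short arc $(z+1,z)$ leaving $S$: the pairs $\{b_z,b_{z+1}\}$, $\{d_z,d_{z+1}\}$ and $\{d_z,b_{z+1}\}$, of total weight $3+3+1=9-2$.
\end{itemize}
Their total weight is $K-f(S)$.

\step{The realiser.}
In $\Sigma$, write every $X_z$ as $b_za_z$ and every $Y_z$ as $c_zd_z$, and transpose $d_v,b_u$ for all long arcs $(u,v)$. The reverse $M$ of this word is again an LE. Now $R(S_0)$ and $R(S_1)$ disagree on the four incomparable pairs in $X_z\cup Y_z$ for each $z\in[N]$, and on the special pairs of the short arcs. Every other incomparable pair has two different indices. For such a pair, $R(S_1)$ puts the smaller index first and $M$ puts the larger index first. So $R(S_0),R(S_1),M$ is a realiser.

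\step{From LEs to sets.}
Let $L_1,L_2$ have minimum loss, which is at most $K$. Let $U$ be the reverse of $L_2$, with order $\prec_U$. Thus $x<y$ implies $y\prec_Ux$, and a pair is reversed exactly if $L_1$ and $U$ agree on it.

First, no pair of heavy elements is missed, as $(W-10)^2>K$. Consider the fence
\[
c_0>a_0<c_1>a_1<\cdots<c_{N+1}>a_{N+1}.
\]
The element $c_0$ is incomparable with all its members from $a_1$ onwards. By Lemma~\ref{forcing}, after exchanging $L_1$ and $L_2$ if necessary, $c_0\prec_1a_j$ for all $j\ge1$. Each such $a_j$ is incomparable with all members from $c_0$ to $a_{j-1}$. By the same lemma, it follows all of them in $L_1$. So $L_1$ lists the heavy elements as
\[
a_0\,c_0\,a_1\,c_1\ldots a_{N+1}\,c_{N+1}.
\]
Consequently $U$ lists the $a_z$ in increasing order, and also the $c_z$.

Second, let $z\in[N]$. From $b_z<c_{z+1}$ and $a_{z-1}<d_z$ we get
\begin{equation}\label{inU}
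c_z\prec_Uc_{z+1}\prec_Ub_z\qquad\text{and}\qquad d_z\prec_Ua_{z-1}\prec_Ua_z .
\end{equation}
Since $a_z<c_z$ and $b_z<d_z$, we cannot have both $c_z\prec_1b_z$ and $d_z\prec_1a_z$. So one of $\{b_z,c_z\}$ and $\{a_z,d_z\}$ is missed for each $z$. Any further missed pair of a light and a heavy element would make the loss at least $mW-10N+W-10>K$. Hence all other such incomparable pairs are reversed. Let $S$ be the set of those $z$ for which $\{b_z,c_z\}$ is missed. Then $L_1$ orders $X_z\cup Y_z$ as $b_zd_za_zc_z$ if $z\in S$, and as $a_zc_zb_zd_z$ otherwise. Moreover, $U$ agrees with $L_1$ on $X_z$ and on $Y_z$.

Third, we turn to the arcs. For a long arc $(u,v)$ we have $b_u<c_{u+1}\prec_1a_{v-1}<d_v$. Suppose that $\{b_u,d_v\}$ is reversed. Since $b_u<c_v$ and $a_u<d_v$, we get $c_v\prec_Ub_u\prec_Ud_v\prec_Ua_u$, so $u\in S$ and $v\notin S$. Hence this pair is missed unless the arc leaves $S$.

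For a short arc $(z+1,z)$, we claim that
\begin{equation}\label{four}
d_z\prec_Ud_{z+1}\prec_Ub_z\prec_Ub_{z+1}.
\end{equation}
By (S3) there are long arcs $(u,z)$ and $(z+1,v)$. We check the three steps in turn.
\begin{itemize}
\item By \eqref{phi}, the element $a_u$ is below $d_z$ and incomparable with $d_{z+1}$. As $a_u\prec_1a_z<d_{z+1}$, we get $d_z\prec_Ua_u\prec_Ud_{z+1}$.
\item By \eqref{inU}, we have $c_{z-1}\prec_Ub_z$. The pairs of $b_z$ with $c_{z-1}$ and with $a_{z-1}$ are reversed, so $a_{z-1}<c_{z-1}\prec_1b_z$ and then $a_{z-1}\prec_Ub_z$. As $a_{z-1}<d_{z+1}$, we get $d_{z+1}\prec_Ua_{z-1}\prec_Ub_z$.
\item By \eqref{phi}, the element $c_v$ is above $b_{z+1}$ and incomparable with $b_z$. As $b_z<c_{z+1}\prec_1c_v$, we get $b_z\prec_Uc_v\prec_Ub_{z+1}$.
\end{itemize}
This proves \eqref{four}. If $b_z\prec_1d_{z+1}$, then this pair of weight~9 is missed. Otherwise $b_{z+1}<d_{z+1}\prec_1b_z<d_z$, so the three pairs of total weight~7 listed earlier are missed. In that case we also have $a_z<d_{z+1}\prec_1b_z<c_{z+1}$, which shows that $z\notin S$ and $z+1\in S$. So a short arc contributes at least~7 to the loss, and at least~9 unless it leaves $S$.

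The pairs counted for different vertices and arcs are distinct, so the loss is at least $K-f(S)$. By \eqref{maxf}, we again have $\loss(\P,\omega)=K-\alpha(H)$. We finish as before, this time substituting antichains in Lemma~\ref{blowup}.
\end{proof}

This completes the proof of Theorem~\ref{classification}.

\section{Approximation for Posets of Fixed Width}\label{approx}

In the proof of Theorem~\ref{width4}, the independent set accounts for a tiny part of the distance. We now show that this is unavoidable.

\begin{theorem}\label{ptas}
Given a poset $\P$ of width $w$ with $n$ elements and $0<\eps\le1$, one can find two LEs at distance at least $(1-\eps)\led(\P)$ in time $n^{O(w^3/\eps)}$.
\end{theorem}

Like the algorithm of \cite{BM} for width~3, ours is a dynamic programme over downsets. We write the distance as a sum of absolute values and let the programme guess their signs. The point will be that it needs to remember only a few sign changes at a time.

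By Dilworth's Theorem we can partition $\P$ into chains $C_1,\ldots,C_w$, and this takes polynomial time. Let $L_1,L_2$ be LEs. For $i<j$ and $x\in C_i$, put
\[
\delta_j(x)=|\{y\in C_j:y\prec_1x\}|-|\{y\in C_j:y\prec_2x\}| .
\]
Both sets are initial segments of $C_j$, so $x$ forms a reversed pair with exactly $|\delta_j(x)|$ elements of $C_j$. A \emph{signing} $\sigma$ consists of a map $\sigma_{ij}:C_i\to\{-1,1\}$ for all $i<j$. Every signing satisfies
\begin{equation}\label{val}
\val(L_1,L_2,\sigma):=\sum_{i<j}\sum_{x\in C_i}\sigma_{ij}(x)\,\delta_j(x)\le\dist(L_1,L_2).
\end{equation}

Let $I_t$ and $J_t$ be the sets of the first $t$ elements of $L_1$ and $L_2$. An element is \emph{pending} at time $t$ if it lies in the symmetric difference $I_t\triangle J_t$. The pending elements of $C_i$ form an interval of $C_i$, which is contained in $I_t\setminus J_t$ or in $J_t\setminus I_t$. We call $(L_1,L_2,\sigma)$ \emph{$k$-simple} if, for all $t$ and all $i<j$, the map $\sigma_{ij}$ changes sign at most $k$ times along this interval.

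\begin{lemma}\label{dp}
For $k\ge1$, a $k$-simple triple of maximum value can be found in time $n^{O(kw^2)}$.
\end{lemma}

\begin{proof}
A \emph{state} is a triple $(I,J,\tau)$. Here $I$ and $J$ are downsets of equal size, and $\tau$ consists of maps $\tau_{ij}:C_i\cap(I\triangle J)\to\{-1,1\}$ for $i<j$, each with at most $k$ sign changes. There are at most $(n+1)^w$ downsets, and at most $2(n+1)^k$ choices for each $\tau_{ij}$. So there are $n^{O(kw^2)}$ states.

A \emph{transition} leads from a state $(I,J,\tau)$ to a state $(I+x,J+y,\tau')$. It is specified by signs $\rho$ on $(I\triangle J)\cup\{x,y\}$ which extend both $\tau$ and $\tau'$. At most $w^24^w$ transitions leave a state. If $x\in C_i$ and $y\in C_{i'}$, the transition gets length
\[
\sum_{j>i}\rho_{ij}(x)\,|I\cap C_j|-\sum_{j>i'}\rho_{i'j}(y)\,|J\cap C_j| .
\]
The signs of an element are stored from the moment it enters one downset until it enters the other. Hence the paths from the state with $I=J=\emptyset$ to the state with $I=J=\P$ correspond exactly to the $k$-simple triples, and the length of a path is the value of its triple. It remains to compute a longest path in an acyclic digraph.
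\end{proof}

\begin{lemma}\label{signs}
Let $k=\lfloor w/\eps\rfloor+2$. For any two LEs $L_1,L_2$ there is a signing $\sigma$ such that $(L_1,L_2,\sigma)$ is $k$-simple and has value at least $(1-\eps)\dist(L_1,L_2)$.
\end{lemma}

\begin{proof}
Let $\Delta(x)$ be the absolute difference between the positions of $x$ in $L_1$ and $L_2$. It is at most the number of reversed pairs containing $x$. This gives the easy half of the inequality of Diaconis and Graham~\cite{DG}:
\begin{equation}\label{footrule}
\sum_{x\in\P}\Delta(x)\le2\dist(L_1,L_2).
\end{equation}

Fix $i<j$, and let $\Gamma$ be the bipartite graph of reversed pairs on $C_i\cup C_j$. If $xy$ is an edge and $z$ lies in another component, then $z$ precedes both $x$ and $y$ in both LEs, or follows both in both. Otherwise $L_1$ and $L_2$ would agree on $\{x,y\}$. So the components of $\Gamma$ appear one after another, in the same order in $L_1$ and~$L_2$. By Lemma~\ref{forcing}, the edges of a component either all have their $C_i$-end first in $L_1$, or all have it last. Thus, if a component $F$ has $e(F)>0$ edges, then $\delta_j$ has constant sign on $F\cap C_i$. We call it the sign of $F$.

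Put $\eta=\eps/(4w)$, and call a component $F$ \emph{large} if
\[
e(F)>\eta\sum_{x\in F}\Delta(x).
\]
For $x\in C_i$, let $\sigma_{ij}(x)$ be the sign of the last large component which contains or precedes $x$, and let it be 1 if there is none. The signs are correct on all large components, so
\[
\sum_{x\in C_i}\sigma_{ij}(x)\,\delta_j(x)\ge e(\Gamma)-2\eta\sum_{x\in C_i\cup C_j}\Delta(x).
\]
Summing over all $i<j$ and using \eqref{footrule}, we see that the value is at least $(1-4\eta w)\dist(L_1,L_2)=(1-\eps)\dist(L_1,L_2)$.

It remains to count sign changes. Suppose that $\sigma_{ij}$ changes sign $s+1\ge2$ times along the pending interval of $C_i$ at time $t$. By symmetry we may assume that this interval lies in $I_t\setminus J_t$. Every large component meets $C_i$, so each change happens on entering a new large component. Call these components $F_1,\ldots,F_{s+1}$, in order. In both LEs, $F_1,\ldots,F_s$ come after an element of the interval, which is not in $J_t$, and before an element of the interval, which is in~$I_t$. So they are entirely contained in $I_t\setminus J_t$.

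Let $F_r$ be a smallest one among $F_1,\ldots,F_s$, and let $x\in F_r$. In $L_1$, the components $F_{r+1},\ldots,F_s$ come after $x$ and within the first $t$ positions. In $L_2$, the element $x$ comes after position $t$, and $F_1,\ldots,F_{r-1}$ lie between that position and $x$. Hence $\Delta(x)\ge(s-1)|F_r|$. Since $F_r$ is bipartite and large,
\[
|F_r|^2/4\ge e(F_r)>\eta\,(s-1)\,|F_r|^2 .
\]
This gives $s-1<w/\eps$, and so $s+1\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ptas}]
Use Lemma~\ref{dp} with $k=\lfloor w/\eps\rfloor+2$. By Lemma~\ref{signs}, applied to a diametral pair, the triple found has value at least $(1-\eps)\led(\P)$. By \eqref{val}, the distance between its two LEs is at least this value.
\end{proof}

For fixed $w\ge4$, the running time cannot be made polynomial in both $n$ and $1/\eps$ unless $\mathrm{P}=\mathrm{NP}$. Indeed, $\led(\P)$ is an integer below $n^2$, so the choice $\eps=1/n^2$ would solve the problem of Theorem~\ref{width4}.

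\section{Concluding Remarks}

The questions that remain under bounds on width, height and dimension concern approximation. Can the running time in Theorem~\ref{ptas} be improved so that the exponent of $n$ does not depend on $\eps$? And can $\led(\P)$ be approximated within a constant factor for all posets? A comparison with $\inc(\P)$ cannot show this, because $\led(\P)/\inc(\P)$ can be arbitrarily small~\cite{BK}.

For weak dominance drawings, the natural objective is the number of missed pairs, whose minimum is $\inc(\P)-\led(\P)$. Theorem~\ref{classification} applies to this quantity unchanged, but Theorem~\ref{ptas} gives no relative guarantee for it. We do not know whether it has an approximation scheme for posets of width~4.

\end{document}
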